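\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{cor}[mydef]{Corollary}
\newtheorem{conjecture}[mydef]{Conjecture}
\newtheorem{question}[mydef]{Question}
\newtheorem{hypothesis}[mydef]{Hypothesis}
\newtheorem{defin}[mydef]{Definition}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{fact}[mydef]{Fact}

\newcommand{\K}{\mathbf{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\lea}{\le_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\gtp}{\operatorname{gtp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}[1]{\operatorname{cf}(#1)}
\newcommand{\seq}[1]{\langle #1 \rangle}

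\title[Eventual superstability and strong compactness]{Eventual superstability of abstract elementary classes and strong compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah conjectured that an abstract elementary class (AEC) with superlimit models in arbitrarily large cardinals has them in all high-enough cardinals. This is the analog for superstability of the eventual categoricity conjecture. We show that it is not a theorem of ZFC: it implies that there is a proper class of almost strongly compact cardinals.

For cardinals of large cofinality, this is exactly the large cardinal axiom that is needed. We prove that there is a $\sigma^+$-strongly compact cardinal if and only if every AEC with L\"owenheim--Skolem number at most $\sigma$ that has superlimits in cardinals of arbitrarily large cofinality has superlimits on a tail of cardinals. In that case, each such AEC has a cofinal subclass that is tame, superstable, and has a monster model.
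\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation and history}

A model of cardinality $\lambda$ is \emph{superlimit} if it is universal in $\lambda$, has a proper extension, and is isomorphic to the union of any increasing chain of at most $\lambda$ copies of itself. A complete first-order theory $T$ has a superlimit in a cardinal $\lambda \ge 2^{|T|}$ exactly when it is superstable \cite{sh868}. The definition involves neither formulas nor types, so it makes sense in any abstract elementary class (AEC), and Shelah has put it forward as a definition of superstability in that generality \cite{shbook}.

For tame AECs with a monster model, the proposal is known to be sound. Grossberg and Vasey \cite{gv} proved that if such a class is stable, then having superlimits on a tail of cardinals is equivalent to several other candidate definitions of superstability. Vasey \cite{vasey} added stability on a tail to this list, and showed that weakenings of the superlimit property describe the strictly stable classes.

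One would like to know whether superstability is a property of an \emph{arbitrary} AEC, rather than of the AEC together with a cardinal. Shelah stated the following alongside the main gap for AECs, and described the two as much harder than the categoricity conjecture \cite[Conjecture 0.8]{sh893}.

\begin{conjecture}[Shelah]\label{conj}
For any AEC $\K$, the class of cardinals in which $\K$ has a superlimit contains either all high-enough cardinals or no high-enough cardinal.
\end{conjecture}

A categoricity cardinal of an AEC with arbitrarily large models carries a superlimit, and a recent preprint \cite{openai} proves the eventual categoricity conjecture in ZFC. The present paper shows that superstability behaves differently.

\subsection{Outline of the main results}

A cardinal $\kappa > \sigma$ is \emph{$\sigma^+$-strongly compact} if every $\kappa$-complete filter extends to a $\sigma^+$-complete ultrafilter. Our main result is:

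\medskip

\textbf{Theorem \ref{main}.} For any infinite cardinal $\sigma$, the following are equivalent.
\begin{enumerate}
\item There is a $\sigma^+$-strongly compact cardinal.
\item Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in cardinals of arbitrarily large cofinality has a cofinal subclass which is tame, superstable, and has a monster model.
\item Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in cardinals of arbitrarily large cofinality has superlimits in all high-enough cardinals.
\item Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in all singular strong limit cardinals above $\sigma$ has universal models in all high-enough regular cardinals.
\end{enumerate}

\medskip

Thus Conjecture \ref{conj} implies the existence of a proper class of almost strongly compact cardinals. In particular it is false in $L$, already for countable L\"owenheim--Skolem number (Corollary \ref{main-cor}). The closest earlier result is the theorem of Boney and Unger \cite{bu} that the same large cardinal axiom is equivalent to the tameness of all AECs. Statement (3) mentions no types, and it concerns only classes on the structure side of the theory.

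Sections \ref{anchor-sec}--\ref{spec-sec} prove that (4) implies (1). We build in ZFC a single AEC $\K^\sigma$ with a superlimit in every singular strong limit cardinal above $\sigma$. If (1) fails, then $\K^\sigma$ has no universal model in arbitrarily large regular cardinals $\rho$.

To destroy universality in $\rho$, we use $2^\rho$ well-ordered structures of cardinality $\rho$. The difficulty is that they must all appear inside the superlimits of larger cardinality, where they should not be able to grow. If there is a measurable cardinal between $\sigma$ and $\rho$, ultrapowers make them grow in any AEC. We therefore allow them to grow, but we also allow a further extension to \emph{erase} the structure on the new points. Our well-ordered structures are \emph{anchored}, that is, cofinal in all their extensions, and the rule for erasing is chosen so that no point of an anchored structure can be erased. Anchored structures of arbitrarily large cardinality exist when (1) fails.

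Section \ref{pos-sec} proves that (1) implies (2). The cofinal subclass consists of the directed unions of copies of a single superlimit. No amalgamation, tameness, or stability is assumed.

\subsection{Future work}

We have not shown that Conjecture \ref{conj} in its full form is consistent. By Theorem \ref{main}, what remains is the case in which all the superlimit cardinals have small cofinality.

\begin{question}
Let $\kappa > \LS(\K)$ be strongly compact, and assume that $\K$ has superlimits in arbitrarily large cardinals of cofinality less than $\kappa$. Must $\K$ have superlimits on a tail of cardinals?
\end{question}

The ordering on $\K^\sigma$ is far from being elementary, which suggests:

\begin{question}
Is Conjecture \ref{conj} provable in ZFC for the models of a sentence of $\mathbb{L}_{\omega_1, \omega}$, ordered by elementarity in a countable fragment?
\end{question}

\subsection{Notes}

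We assume the basic theory of AECs, as in \cite{baldwin}. The other results that we use are stated as facts in Section \ref{prelim-sec}. Nothing depends on \cite{openai}.

Several ingredients are borrowed. Recovering all the ordinals below $\rho$ from a closed unbounded set by means of a stationary partition goes back to Solovay \cite{solovay}, and Lemma \ref{unique-lem} is modeled on arguments for the uniqueness of elementary embeddings (see \cite{goldberg}). Theorem \ref{anchor-thm} is a local form of Ketonen's characterization of strong compactness \cite{ketonen}, in which Todor\v{c}evi\'c's walks \cite{todorcevic} replace well-foundedness. Deriving tameness from compactness is due to Makkai and Shelah \cite{ms} and Boney \cite{boney}. For amalgamation bases and stable independence above a strongly compact, see \cite[\S1]{shlf} and \cite[\S10]{lrv}. The proof of Lemma \ref{lc-lem} adapts that of \cite[Lemma 4.12]{vasey}.

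\section{Preliminaries}\label{prelim-sec}

\subsection{Basic notation}

We use the same letter for a structure and its universe, and write $\|M\|$ for its cardinality. A \emph{copy} of $M$ is a structure isomorphic to $M$.

An AEC $\K^\ast$ is a \emph{cofinal subclass} of an AEC $\K$ if its models belong to $\K$, its ordering is the restriction of $\lea$, and every $N \in \K$ with $\|N\| \ge \LS(\K^\ast)$ has a $\lea$-extension in $\K^\ast$ of cardinality $\|N\|$.

\subsection{Superlimits and superstability}

\begin{defin}
Let $\K$ be an AEC. A model $M \in \K_\lambda$ is \emph{superlimit} if:
\begin{enumerate}
\item $M$ has a proper extension.
\item $M$ is universal: every model in $\K_\lambda$ $\K$-embeds into $M$.
\item For every limit $\delta < \lambda^+$, the union of an increasing chain $\seq{M_i : i < \delta}$ of copies of $M$ is a copy of $M$.
\end{enumerate}
\end{defin}

Directly from the definitions, if $\K^\ast$ is a cofinal subclass of $\K$, then a superlimit of $\K^\ast$ of cardinality at least $\LS(\K^\ast)$ is a superlimit of $\K$.

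An AEC \emph{has a monster model} if it has amalgamation, joint embedding, and no maximal models. It is \emph{tame} if, for some $\mu$, Galois types over models are determined by their restrictions to submodels of cardinality at most $\mu$. A type $p \in \gS(N)$ \emph{$\mu$-splits over $M \lea N$} if there are $N_1, N_2$ of cardinality at most $\mu$ with $M \lea N_\ell \lea N$, and $f : N_1 \cong_M N_2$, such that $f(p \rest N_1) \neq p \rest N_2$.

The class has \emph{no long splitting chains in $\mu$} if the following holds. Whenever $\delta < \mu^+$ is limit and $\seq{M_i : i \le \delta}$ is increasing continuous in $\K_\mu$, with each $M_{i+1}$ universal over $M_i$, every $p \in \gS(M_\delta)$ does not $\mu$-split over some $M_i$ with $i < \delta$.

We call a tame AEC with a monster model \emph{superstable} if it is stable in a proper class of cardinals and has no long splitting chains in all high-enough cardinals. By \cite[Corollary 4.24]{vasey}, this amounts to stability on a tail.

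\begin{fact}[\cite{gv}]\label{gv-fact}
A superstable tame AEC with a monster model has a superlimit in every high-enough cardinal.
\end{fact}

\subsection{Strong compactness}

Any cardinal above a $\sigma^+$-strongly compact is again $\sigma^+$-strongly compact, so if there is one then there is a regular one. An uncountable limit cardinal $\kappa$ is \emph{almost strongly compact} if it is $\sigma^+$-strongly compact for every infinite $\sigma < \kappa$. By taking closure points, one sees that there is a proper class of those exactly when there is a $\sigma^+$-strongly compact for every $\sigma$.

\begin{fact}[\cite{bm}]\label{sch-fact}
The singular cardinal hypothesis holds above any $\aleph_1$-strongly compact cardinal $\kappa$. In particular, $\lambda^\kappa = \lambda$ whenever $\cf{\lambda} > 2^\kappa$.
\end{fact}

\begin{fact}[\S4 in \cite{boney}]\label{los-fact}
Let $\K$ be an AEC with $\LS(\K) \le \sigma$ and let $U$ be a $\sigma^+$-complete ultrafilter. Then $U$-ultraproducts of models of $\K$ are in $\K$, $U$-ultraproducts of $\K$-embeddings are $\K$-embeddings, and the diagonal map of a model into its $U$-ultrapower is a $\K$-embedding.
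\end{fact}

Only the completeness of $U$ matters here. The proof combines Shelah's presentation theorem with the observation that $U$-ultraproducts preserve the omission of a type of size at most $\sigma$.

\section{Anchored structures}\label{anchor-sec}

Until the end of Section \ref{spec-sec}, we assume:

\begin{hypothesis}
$\sigma$ is an infinite cardinal.
\end{hypothesis}

\begin{defin}
An \emph{ordinal structure} is a structure
$$
A = (\rho, <, \seq{\cdot, \cdot}, S, \ell, s, R, e, P, \alpha)_{\alpha \le \sigma}
$$
where $\rho > \sigma$ is a regular cardinal with its usual ordering, each $\alpha \le \sigma$ is named by a constant, and:
\begin{enumerate}
\item $\seq{\cdot, \cdot}$ is a bijection from $\rho \times \rho$ onto $\rho$.
\item $S$ is the set of ordinals below $\rho$ of cofinality $\omega$.
\item $\ell : \rho \times \rho \to \rho$, and for $\delta \in S$ the sequence $(\ell(\delta, n))_{n < \omega}$ is strictly increasing and cofinal in $\delta$.
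\item $s : \rho \to \rho$, and $S \cap s^{-1}(\xi)$ is stationary for every $\xi < \rho$.
\item $R \subseteq \rho \times \rho$, $e : \rho \to \rho$, and $P \subseteq \rho$ are arbitrary.
\end{enumerate}

Let $\tau_0$ be the vocabulary of these structures, and let $T_0$ be the set of first-order sentences true in all of them. Let $\W$ be the class of models of $T_0$ in which every element below the constant $\sigma$ is one of the constants $\alpha < \sigma$. We also count the empty set as a member of $\W$, and as an elementary submodel of every member of $\W$.
\end{defin}

Every regular $\rho > \sigma$ is the universe of an ordinal structure, since $S$ can be split into $\rho$ stationary sets \cite[Chapter 8]{jech}.

We will use the following without comment. The class $\W$ is closed under elementary submodels and unions of elementary chains. The theory $T_0$ has definable Skolem functions (take the least witness), so an intersection of elementary submodels is an elementary submodel. Finally, $\omega$ has no new elements in a member $B$ of $\W$. Hence for $b \in S^B$, the sequence $(\ell(b, n))_{n < \omega}$ is cofinal below $b$.

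\begin{defin}
Let $B \in \W$ be nonempty. A set $C \subseteq B$ is a \emph{club} of $B$ if it is cofinal in $B$ and contains every $b \in S^B$ below which it is cofinal.
\end{defin}

Being a club is a first-order property of $(B, C)$. We ask for closure only at the points of $S^B$.

\begin{lem}\label{club-lem}
Let $A$ be an ordinal structure, let $A \preceq B \in \W$, and assume that $A$ is cofinal in $B$. If $C$ is a club of $B$, then $s[C \cap A] = A$. In particular, no proper elementary submodel of $A$ contains $C \cap A$.
\end{lem}
\begin{proof}
Let $\rho$ be the universe of $A$. For $\alpha < \rho$, pick $h(\alpha) < \rho$ such that some element of $C$ lies between $\alpha$ and $h(\alpha)$. Given $\xi < \rho$, pick $\delta \in S \cap s^{-1}(\xi)$ closed under $h$. The ordinals $\ell(\delta, n)$ are cofinal below $\delta$ in $B$, and therefore so is $C$. Thus $\delta \in C$.
\end{proof}

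\begin{defin}
An ordinal structure $A$ (or a copy of it) is \emph{anchored} if it is cofinal in every $B \in \W$ such that $A \preceq B$.
\end{defin}

\begin{lem}\label{unique-lem}
A member of $\W$ has at most one anchored elementary submodel.
\end{lem}
\begin{proof}
Let $A, A' \preceq B$ be anchored. We check that $A'$ is a club of $B$. It is cofinal by definition. Suppose that it is cofinal below $b \in S^B$. Then some increasing $\omega$-sequence from $A'$ is cofinal below $b$. Let $b' \in S^{A'}$ be its supremum in $A'$. The sequence is interleaved with $(\ell(b', n))_{n < \omega}$, so it is also cofinal below $b'$ in $B$. Hence $b = b' \in A'$.

By Lemma \ref{club-lem}, $A \cap A' = A$. By symmetry, $A = A'$.
\end{proof}

\begin{thm}\label{anchor-thm}
If there is no $\sigma^+$-strongly compact cardinal, then for arbitrarily large regular $\rho$ there are $2^\rho$ pairwise non-isomorphic anchored structures of cardinality $\rho$.
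\end{thm}
\begin{proof}
Let $\kappa > 2^\sigma$, and let $F$ be a $\kappa$-complete filter on a set $I$ that extends to no $\sigma^+$-complete ultrafilter. For $X \subseteq {}^I\sigma$, call $g : X \to \sigma$ a \emph{solution} of $X$ if for every finite $X_0 \subseteq X$, the set
$$
\{i \in I : f(i) = g(f) \text{ for all } f \in X_0\}
$$
meets every member of $F$.

The set ${}^I\sigma$ has no solution. Otherwise, some ultrafilter extending $F$ would contain a piece of every partition of $I$ into $\sigma$ pieces, and so would be $\sigma^+$-complete. Let $X$ be a set with no solution, of least possible cardinality $\mu$. Then $\sigma^\mu \ge \kappa$. If not, $I$ would be the union of fewer than $\kappa$ sets on which every $f \in X$ is constant, and one of these sets would meet every member of $F$. Thus $\mu > \sigma$, and we can make $\mu$ as large as we wish by increasing $\kappa$.

Let $\rho$ be the least regular cardinal greater than or equal to $\mu$. Every ordinal below $\rho$ has cofinality less than $\mu$. Write $X = \{f_\xi : \xi < \rho\}$, and fix $\seq{\cdot, \cdot}$, $\ell$, and $s$ as in the definition of an ordinal structure on $\rho$.

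For $\beta < \rho$ limit, fix a closed unbounded $C_\beta \subseteq \beta$ of order type $\cf{\beta}$. For any $\beta < \rho$, let $C_{\beta+1} := \{\beta\}$. For $\alpha < \beta < \rho$, put
$$
m(\beta, \alpha) := \min (C_\beta \setminus \alpha).
$$
Then $\alpha \le m(\beta, \alpha) < \beta$, so iterating $m(\cdot, \alpha)$ from $\beta$ reaches $\alpha$ in finitely many steps.

For $\chi$ large, let $H \preceq (H(\chi), \in)$ have cardinality $\rho$, include $\rho + 1$, and contain all the objects above. Choose $R$ and an isomorphism from $(H, \in)$ onto $(\rho, R)$, and let $e$ be the restriction of this isomorphism to $\rho$. For each $P \subseteq \rho$, we now have an ordinal structure $A$. Different choices of $P$ give non-isomorphic structures, so it suffices to show that $A$ is anchored.

Suppose that $A \preceq B \in \W$ and $A$ is not cofinal in $B$. We may view $(B, R^B)$ as an elementary extension $H^\ast$ of $H$. The map $e^B$ is an order isomorphism from $B$ onto the ordinals of $H^\ast$ below $\rho$. It follows that $\sigma$, and hence $\omega$, has no new elements in $H^\ast$. It also follows that $H^\ast$ has a \emph{high} ordinal, by which we mean one that is below $\rho$ but above every true ordinal $\alpha < \rho$. In the rest of this proof, $\alpha$, $\alpha'$, $\delta$, and $\xi$ range over true ordinals below $\rho$.

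\underline{Claim}: There is a high $d$ such that $m(d, \alpha)$ is high for no $\alpha$.

\underline{Proof of Claim}: If $m(d, \alpha)$ is high, then $m(d, \alpha') = m(d, \alpha)$ for all $\alpha' \ge \alpha$. So if the claim fails, then, as $\cf{\rho} > \omega$, there are high ordinals $d_0, d_1, \ldots$ and a single $\alpha$ such that $d_{n+1} = m(d_n, \alpha)$ for all $n < \omega$. But $H^\ast$ believes that this iteration reaches $\alpha$ in finitely many steps, and its natural numbers are standard. $\dagger_{\text{Claim}}$

Fix $d$ as in the claim. It is a limit ordinal of $H^\ast$, since the predecessor of a high ordinal is high. For each $\alpha$, pick a true ordinal $h(\alpha) < \rho$ above $m(d, \alpha)$. If $\delta \in S$ is closed under $h$, then $C_d$ is cofinal below $\delta$ in $H^\ast$, so $\delta \in C_d$. Therefore the set $Y := s[C_d]$, computed in $H^\ast$, contains every $\xi$.

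Now $H^\ast$ believes that $|Y| \le \cf{d} < \mu$, and so that $\{f_y : y \in Y\}$ has a solution $g$. Each $g(f_\xi)$ is a true ordinal below $\sigma$. The condition imposed on finitely many of these values is a statement about elements of $H$. It holds in $H^\ast$, so it is true. Thus $X$ has a solution, a contradiction.
\end{proof}

\section{Erasures}\label{erasure-sec}

We want to allow a structure $A \in \W$ to be cut down to an elementary submodel $A'$ whenever $A'$ is the trace of a club of an extension of $A$. This condition is not preserved by unions of chains. To repair this, we ask that the extension be recorded in a coloring of the points that are removed.

Let $T_1$ be a theory with built-in Skolem functions, in a vocabulary $\tau_1$ of size $\sigma$, obtained by Skolemizing $T_0$ together with the sentence saying that a new predicate $C$ is a club. Let $\seq{\psi_\alpha(x_1, \ldots, x_{n_\alpha}) : \alpha < \sigma}$ list the $\tau_1$-formulas, with $n_\alpha \ge 1$. For $A \in \W$, $x \in A$, $\alpha < \sigma$, and $\ba \in A^{n_\alpha}$, put
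$$
[x, \alpha, \ba] := \seq{x, \seq{\alpha, \seq{a_1, \seq{a_2, \ldots, a_{n_\alpha}}}}},
$$
where the pairing function of $A$ is iterated. The triple $(x, \alpha, \ba)$ can be recovered from this element.

\begin{defin}\label{cert-def}
Let $A \in \W$ and let $A'$ be a proper (possibly empty) elementary submodel of $A$. A function $c : A \setminus A' \to 2$ is a \emph{certificate for $(A, A')$} if there is a model $B$ of $T_1$, called a \emph{witness}, such that:
\begin{enumerate}
\item $A \preceq B \rest \tau_0 \in \W$ and $C^B \cap A = A'$.
\item For all $x \in A \setminus A'$, $\alpha < \sigma$, and $\ba \in A^{n_\alpha}$, we have $c([x, \alpha, \ba]) = 1$ if and only if $B \models \psi_\alpha(\ba)$.
\end{enumerate}
\end{defin}

The second clause makes sense because $x \notin A'$ implies $[x, \alpha, \ba] \notin A'$.

\begin{lem}\label{cert-lem}
Let $A'$ be a proper elementary submodel of $A \in \W$.
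\begin{enumerate}
\item\label{cert-1} If $A' = C \cap A$ for a club $C$ of some $B \in \W$ with $A \preceq B$, then $(A, A')$ has a certificate.
\item\label{cert-2} If $c$ is a certificate for $(A, A')$, $A_0 \preceq A$, and $A_0 \not\subseteq A'$, then $c \rest (A_0 \setminus A')$ is a certificate for $(A_0, A_0 \cap A')$.
\item\label{cert-3} Let $A$ be the union of an elementary chain $\seq{A_i : i < \delta}$ with $A_0 \not\subseteq A'$, and let $c : A \setminus A' \to 2$. If $c \rest (A_i \setminus A')$ is a certificate for $(A_i, A_i \cap A')$ for all $i < \delta$, then $c$ is a certificate for $(A, A')$.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{cert-1}), expand $(B, C)$ to a model of $T_1$. Define $c$ on the elements $[x, \alpha, \ba]$ as required, and arbitrarily elsewhere. For (\ref{cert-2}), use the same witness.

For (\ref{cert-3}), let $B_i$ be a witness for $A_i$. Replacing it by a Skolem hull, we may assume that $B_i$ is generated by $A_i$. Fix $x \in A_0 \setminus A'$. For $\ba$ in $A_i$, the values $c([x, \alpha, \ba])$ give the $\tau_1$-type of $\ba$ in $B_j$ for every $j \ge i$. So for $i < j$, the inclusion of $A_i$ in $A_j$ extends uniquely to an elementary embedding of $B_i$ into $B_j$. By uniqueness these embeddings commute, and their direct limit is a witness for $c$.
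\end{proof}

The ordering of an AEC is transitive, so we must allow points to be removed in several stages. Because of the smoothness axiom, we cannot require the stages to be well-ordered.

\begin{defin}
Let $A \in \W$. Let $t$ be a function whose domain is a subset of $A$, and let $c : \dom(t) \to 2$. We call the values of $t$ \emph{tokens}. The pair $(t, c)$ is an \emph{erasure of $A$} if there is a linear ordering of the tokens such that for each token $u$:
\begin{enumerate}
\item The sets
$$
A_{\ge u} := A \setminus \{x \in \dom(t) : t(x) < u\}, \qquad A_{> u} := A_{\ge u} \setminus t^{-1}(u)
$$
are elementary submodels of $A$.
\item $c \rest t^{-1}(u)$ is a certificate for $(A_{\ge u}, A_{> u})$.
\end{enumerate}
The \emph{remainder} of the erasure is $A \setminus \dom(t)$.
\end{defin}

The remainder is the intersection of $A$ and all the $A_{>u}$, so it is an elementary submodel of $A$. Write $t(x) = \infty$ for $x$ in the remainder, and regard $\infty$ as larger than all tokens. An elementary submodel contains $\seq{x, y}$ exactly when it contains both $x$ and $y$, and it contains the constant $0$ if it is nonempty. Hence for all $x, y \in A$:
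\begin{equation}\label{min-eq}
t(\seq{x, y}) = \min(t(x), t(y)), \qquad t(\seq{0, y}) = t(y).
\end{equation}
In particular, the ordering of the tokens is determined by $A$ and $t$.

\begin{lem}\label{erasure-lem}
Let $A \in \W$.
\begin{enumerate}
\item\label{er-1} The restriction of an erasure of $A$ to an elementary submodel $A_0$ is an erasure of $A_0$.
\item\label{er-2} If $A$ is the union of an elementary chain, and the restriction of $(t, c)$ to each member of the chain is an erasure, then $(t, c)$ is an erasure of $A$.
\item\label{er-3} If $(t, c)$ is an erasure of $A$ and $J$ is an initial segment of its tokens, then its restriction to $t^{-1}[J]$ is an erasure of $A$. We call it an \emph{initial part} of $(t, c)$.
\item\label{er-4} If $(t, c)$ is an erasure of $A$, $(t', c')$ is an erasure of its remainder, and they have no token in common, then $(t \cup t', c \cup c')$ is an erasure of $A$. It has $(t, c)$ as an initial part.
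\item\label{er-5} The union of a chain of erasures of $A$, each an initial part of the later ones, is an erasure of $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (\ref{er-1}) follows from Lemma \ref{cert-lem}(\ref{cert-2}). In (\ref{er-2}), the orderings of the tokens cohere by (\ref{min-eq}), so their union is a linear ordering. Given a token $u$, consider the members $A_i$ of the chain on which $u$ occurs. Then $A_{\ge u}$ is the union of the $(A_i)_{\ge u}$ and $A_{>u}$ is the union of the $(A_i)_{>u}$, so Lemma \ref{cert-lem}(\ref{cert-3}) applies.

In (\ref{er-4}), put the tokens of $t'$ after those of $t$. Then the operations in (\ref{er-3}), (\ref{er-4}), and (\ref{er-5}) change neither the pair $(A_{\ge u}, A_{>u})$ nor the certificate attached to a given token $u$.
\end{proof}

The next theorem says that allowing ill-founded sets of stages does no harm.

\begin{thm}\label{sound-thm}
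An anchored structure has only the empty erasure.
\end{thm}
\begin{proof}
Let $A$ be anchored with universe $\rho$, and suppose that $(t, c)$ is an erasure of $A$ with at least one token.

\underline{Claim}: If $\delta \in S$ and $t(\delta) = v \neq \infty$, then $A_{>v}$ is not cofinal below $\delta$.

\underline{Proof of Claim}: Let $B$ be a witness for the certificate attached to $v$. Then $\delta \notin C^B$, so $C^B$ is not cofinal below $\delta$. Thus for some $n < \omega$, no element of $C^B$ lies between $\ell(\delta, n)$ and $\delta$. Now use that $A_{>v} \subseteq C^B$. $\dagger_{\text{Claim}}$

\underline{Case 1: $A_{\ge u}$ is bounded in $\rho$ for every token $u$}. Pick $\alpha_0 \in \dom(t)$. Given $\alpha_n \in \dom(t)$, pick $\alpha_{n+1} < \rho$ above all of $A_{\ge t(\alpha_n)}$. Then $\alpha_{n+1} \in \dom(t)$ and $\alpha_{n+1} > \alpha_n$. Let $\delta := \sup_{n < \omega} \alpha_n$. It belongs to no $A_{\ge t(\alpha_n)}$, so $v := t(\delta)$ is a token below every $t(\alpha_n)$. But then every $\alpha_n$ is in $A_{>v}$, contradicting the claim.

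\underline{Case 2: $A_{\ge u}$ is cofinal in $\rho$ for some token $u$}. If $\delta \in S \setminus A_{\ge u}$, then $v := t(\delta) < u$, so $A_{\ge u} \subseteq A_{>v}$. By the claim, $A_{\ge u}$ is not cofinal below $\delta$. Thus $A_{\ge u}$ is a club of $A$, and $A_{\ge u} = A$ by Lemma \ref{club-lem}.

Let $B$ be a witness for the certificate attached to $u$. As $A$ is anchored, it is cofinal in $B$. Yet $C^B \cap A = A_{>u}$ is a proper elementary submodel of $A$, contradicting Lemma \ref{club-lem}.
\end{proof}

\section{The class $\K^\sigma$}\label{class-sec}

An embedding cannot change the relations between old elements. In order to be able to erase a structure, we represent each of its assertions by an element, which we call a label. A point is erased by adding all the labels that mention it, whether true or false.

\begin{defin}\label{block-def}
Consider the following data:
\begin{enumerate}
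\item A set $D$ of \emph{points}, and a function $\pi : D \to D$ with $\pi \circ \pi = \pi$.
\item A set $V$ of \emph{tokens}.
\item A function $t$ from a subset of $D$ to $V$, and a function $c : \dom(t) \to 2$. The points in $\dom(t)$ are called \emph{dead}, and the others \emph{live}.
\item A structure $A \in \W$ whose universe is the set of live points, such that $\pi(\seq{x, y}) = \seq{0, y}$ for all $x, y \in A$.
\end{enumerate}
We code these data in a relational structure with three sorts: $D$, $V$, and a set of \emph{labels}. There is exactly one label for each pair $(\psi, \ba)$ such that $\psi(x_1, \ldots, x_n)$ is a $\tau_0$-formula with $n \ge 1$, $\ba \in D^n$, and either some $a_i$ is dead or $A \models \psi(\ba)$. The relations are:
\begin{itemize}
\item The three sorts and the graph of $\pi$.
\item For $i < 2$, the set of pairs $(x, u)$ such that $t(x) = u$ and $c(x) = i$.
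\item For each $\psi$, the set of tuples $(w, \ba)$ such that $w$ is the label for $(\psi, \ba)$.
\end{itemize}
A \emph{block} is a nonempty structure isomorphic to one obtained in this way.
\end{defin}

A block $M$ determines its data, which we denote by $t_M$, $c_M$, $A_M$, and so on. Since the pairing function is onto, the set of live points is closed under $\pi$. The only purpose of $\pi$ is to secure the coherence axiom.

Suppose that a block $M$ is a substructure of a block $N$. Then a point $x$ of $M$ is dead in $M$ exactly when it is dead in $N$ and $t_N(x) \in M$. In that case, $t$ and $c$ take the same values at $x$ in both blocks.

\begin{defin}
For blocks $M$ and $N$, write $M \le N$ if $M$ is a substructure of $N$ and the restriction of $(t_N, c_N)$ to $A_M$ is an erasure of $A_M$.
\end{defin}

If $M \le N$, then the remainder of this erasure is $A_M \cap A_N$, so $A_M \cap A_N \preceq A_M$. Every label of $M$ is a label of $N$, so a formula satisfied in $A_M$ by a tuple from $A_M \cap A_N$ is also satisfied by it in $A_N$. Thus $A_M \cap A_N \preceq A_N$ as well.

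\begin{lem}\label{block-aec}
The blocks, ordered by $\le$, form an AEC with L\"owenheim--Skolem number $\sigma$.
\end{lem}
\begin{proof}
Invariance under isomorphisms, reflexivity, and antisymmetry are clear. We write $A_i$, $t_i$, $c_i$ for the data of $M_i$.

\underline{Transitivity}. Let $M_0 \le M_1 \le M_2$. The restriction of $(t_1, c_1)$ to $A_0$ is an erasure with remainder $A_0 \cap A_1 \preceq A_1$, and its tokens are in $M_1$. By Lemma \ref{erasure-lem}(\ref{er-1}), the restriction of $(t_2, c_2)$ to $A_0 \cap A_1$ is an erasure, and its tokens are not in $M_1$. The union of these two erasures is the restriction of $(t_2, c_2)$ to $A_0$. By Lemma \ref{erasure-lem}(\ref{er-4}), $M_0 \le M_2$. Moreover, the erasure of $A_0$ given by $M_1$ is an initial part of the one given by $M_2$.

\underline{Coherence}. Let $M_0 \subseteq M_1$, $M_0 \le N$, and $M_1 \le N$. By Lemma \ref{erasure-lem}(\ref{er-3}), it suffices to see that in the erasure of $A_0$ given by $N$, the tokens that belong to $M_1$ form an initial segment.

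So let $x, y \in A_0$ be dead in $N$, with $t_N(x) < t_N(y)$ and $t_N(x) \notin M_1$. Let $z := \seq{x, y}$, computed in $A_0$. By (\ref{min-eq}), $t_N(z) = t_N(x)$ and $t_N(\pi(z)) = t_N(y)$. The first equation shows that $z$ is live in $M_1$. Hence so is $\pi(z)$, and the second equation gives $t_N(y) \notin M_1$.

\underline{Unions}. Let $\seq{M_i : i < \delta}$ be an increasing chain with union $M$, and put $t := \bigcup_{i < \delta} t_i$ and $c := \bigcup_{i < \delta} c_i$. Let
$$
A^i := A_i \setminus \dom(t) = \bigcap_{i \le j < \delta} (A_i \cap A_j).
$$
Then $A^i \preceq A_i \cap A_j \preceq A_j$ for all $j \ge i$. So the $A^i$ form an elementary chain, and the universe of their union $A \in \W$ is the set of points outside $\dom(t)$.

If a point of $\ba$ is in $\dom(t)$, then all the labels on $\ba$ appear in some $M_i$. If $\ba$ is in $A$, then $M$ has a label for $(\psi, \ba)$ exactly when $A \models \psi(\ba)$. The condition on $\pi$ holds in each $A^i$, hence in $A$. Thus $M$ is a block with data $t$, $c$, $A$. By the last sentence in the proof of transitivity and Lemma \ref{erasure-lem}(\ref{er-5}), $M_i \le M$ for all $i < \delta$.

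\underline{Smoothness}. Suppose in addition that $M_i \le N$ for all $i < \delta$. By Lemma \ref{erasure-lem}(\ref{er-1}), $(t_N, c_N)$ restricts to an erasure of each $A^i$. By Lemma \ref{erasure-lem}(\ref{er-2}), $M \le N$.

\underline{L\"owenheim--Skolem}. The vocabulary has size $\sigma$. Given a nonempty subset $X$ of a block $N$, close it off in $\omega$ steps to get a set $M \subseteq N$ of cardinality at most $|X| + \sigma$ with the following properties: it is closed under $\pi$ and $t_N$, it contains a label for $(\psi, \ba)$ exactly when $N$ does and $\ba$ is in $M$, and $M \cap A_N \preceq A_N$. Then $M$ is a block. No live point of $M$ is dead in $N$, so $M \le N$.
\end{proof}

\begin{defin}
The models of $\K^\sigma$ are the nonempty disjoint unions of blocks, expanded by the equivalence relation whose classes are the blocks. We let $M \le_{\K^\sigma} N$ if $M$ is a substructure of $N$ and each block of $M$ is $\le$ the block of $N$ containing it.
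\end{defin}

By Lemma \ref{block-aec}, $\K^\sigma$ is an AEC with $\LS(\K^\sigma) = \sigma$. Disjoint unions show that it has joint embedding and no maximal models.

\section{The superlimit spectrum of $\K^\sigma$}\label{spec-sec}

\begin{defin}
A live point of a block $M$ is \emph{permanent} if it is live in every block $N \ge M$. A block is \emph{settled} if all its live points are permanent.
\end{defin}

If $M$ is settled and $M \le N$, then $A_M \preceq A_N$.

\begin{thm}\label{no-univ-thm}
If there is no $\sigma^+$-strongly compact cardinal, then there are arbitrarily large regular cardinals in which $\K^\sigma$ has no universal model.
\end{thm}
\begin{proof}
Let $\rho$ be given by Theorem \ref{anchor-thm}, and suppose that $N \in \K^\sigma$ is universal of cardinality $\rho$. Let $A$ be anchored of cardinality $\rho$. The block with no tokens whose live structure is $A$ has cardinality $\rho$, and it is settled by Theorem \ref{sound-thm}. It embeds into a block $N'$ of $N$, so $A$ is isomorphic to an elementary submodel of $A_{N'}$.

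By Lemma \ref{unique-lem}, each block of $N$ accounts for at most one isomorphism type of anchored structure. There are $2^\rho$ such types and at most $\rho$ blocks, a contradiction.
\end{proof}

We now turn to the existence of superlimits, which holds in ZFC.

\begin{thm}\label{sl-thm}
$\K^\sigma$ has a superlimit in every singular strong limit cardinal $\mu > \sigma$.
\end{thm}

The point is that once a block has a permanent point, the number of permanent points in its extensions is bounded.

\begin{lem}\label{settled-lem} \
\begin{enumerate}
\item\label{set-1} Every block of cardinality at most $\mu \ge \sigma$ has a settled extension of cardinality $\mu$.
\item\label{set-2} Let $M \le N$ be settled blocks with $A_M \neq \emptyset$, and let $\theta$ be the cofinality of $(A_M, <)$. Then $\|A_N\| \le (\theta + \sigma)^{\aleph_0}$.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
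\item By adding tokens, we may assume that the block has cardinality $\mu$. By the L\"owenheim--Skolem axiom, a live point that is not permanent is dead in some extension of cardinality $\mu$. Build an increasing continuous chain of blocks of cardinality $\mu$, of length $\mu \cdot \omega$, in which every point of the union is considered at some step and is made dead at that step if possible. The union is settled.

\item First observe that if $M'$ is a settled block, then no pair $(A_{M'}, A')$ has a certificate. Otherwise, add one token, let $t$ send $A_{M'} \setminus A'$ to it, extend $c$ by the certificate, and add the missing labels. This gives an extension of $M'$ in which the points of $A_{M'} \setminus A'$ are dead.

We have $A_M \preceq A_N$. If some $d \in A_N$ were above all of $A_M$, then $\{x \in A_N : x \ge d\}$ would be a club of $A_N$ disjoint from $A_M$. By Lemma \ref{cert-lem}(\ref{cert-1}), $(A_M, \emptyset)$ would have a certificate. Therefore $A_M$ is cofinal in $A_N$, and $A_N$ has a cofinal subset of size $\theta$.

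Close this subset, in $\omega_1$ steps, under the Skolem functions and under those suprema of increasing $\omega$-sequences that exist in $A_N$. We obtain $A' \preceq A_N$ of cardinality at most $(\theta + \sigma)^{\aleph_0}$ which is a club of $A_N$. If $A' \neq A_N$, then $(A_N, A')$ has a certificate by Lemma \ref{cert-lem}(\ref{cert-1}). Hence $A' = A_N$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl-thm}]
Call a block $M$ \emph{final} if it is settled, has cardinality $\mu$, and $A_N = A_M$ for every settled $N \ge M$ of cardinality $\mu$.

\underline{Claim}: Every block of cardinality at most $\mu$ has a final extension. If $M$ is final, then $\|A_M\| < \mu$.

\underline{Proof of Claim}: Let $M$ be settled of cardinality $\mu$ with $A_M \neq \emptyset$. The cofinality $\theta$ of $A_M$ is regular, so $\theta < \mu$. Since $\mu$ is strong limit, $\nu := (\theta + \sigma)^{\aleph_0}$ satisfies $\nu^+ < \mu$. Lemma \ref{settled-lem}(\ref{set-2}) gives $\|A_M\| \le \nu$, which proves the second assertion.

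Suppose that some block of cardinality at most $\mu$ has no final extension. Then it has an extension $M$ as in the previous paragraph. Build an increasing chain $\seq{M_i : i \le \nu^+}$ of settled blocks of cardinality $\mu$, with $M_0 = M$ and $A_{M_i} \subsetneq A_{M_{i+1}}$. At limit steps, apply Lemma \ref{settled-lem}(\ref{set-1}) to the union. The last block has more than $\nu$ live points, contradicting Lemma \ref{settled-lem}(\ref{set-2}). $\dagger_{\text{Claim}}$

Call a block of cardinality $\mu$ \emph{full} if it has $\mu$ tokens and, for each token $u$ and each $i < 2$:
\begin{itemize}
\item There are $\mu$ dead points $x$ with $t(x) = u$, $c(x) = i$, and $\pi(x) = x$.
\item For each fixed point $y$ of $\pi$ (live or dead), there are $\mu$ dead points $x \neq y$ with $t(x) = u$, $c(x) = i$, and $\pi(x) = y$.
\end{itemize}
A full block $M$ is determined up to isomorphism by $A_M$. Indeed, an isomorphism between the live structures can be extended in turn to the tokens, the dead fixed points of $\pi$, the other dead points, and the labels.

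By adding new tokens, new dead points, and their labels, we can extend a final block to a full block with the same live structure. This extension is again final. Let $\mathcal{F}$ be a set of representatives for the isomorphism types of blocks that are both full and final. By the claim, $|\mathcal{F}| \le 2^{<\mu} = \mu$.

Let $M^\ast \in \K^\sigma$ consist of $\mu$ copies of each member of $\mathcal{F}$. It has cardinality $\mu$ and has a proper extension. It is universal, since every block of cardinality at most $\mu$ embeds into a member of $\mathcal{F}$.

Finally, let $N$ be the union of an increasing chain of copies of $M^\ast$ of length less than $\mu^+$. A block of $N$ is the union of an increasing chain of at most $\mu$ blocks that are full and final. By finality, they all have the same live structure. Their union is a full block with that live structure, so it is isomorphic to each of them. Thus every block of $N$ is a copy of a member of $\mathcal{F}$. The blocks that meet the first model of the chain already give $\mu$ copies of each member. Therefore $N \cong M^\ast$.
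\end{proof}

\section{From one superlimit to superstability}\label{pos-sec}

In this section we assume:

\begin{hypothesis} \
\begin{enumerate}
\item $\K$ is an AEC with $\LS(\K) \le \sigma$.
\item $\kappa$ is regular and $\sigma^+$-strongly compact.
\item $\lambda = \lambda^{<\kappa} \ge \kappa$, and $M \in \K_\lambda$ is superlimit.
\end{enumerate}
\end{hypothesis}

A set, tuple, or model is \emph{small} if it has size less than $\kappa$. Embeddings are $\K$-embeddings.

\begin{defin}
For $\ell = 1, 2$, let $\ba_\ell$ be a tuple from $N_\ell \in \K$, both with the same index set. We call $(N_1, \ba_1)$ and $(N_2, \ba_2)$ \emph{compatible} if there are $N \in \K$ and embeddings $f_\ell : N_\ell \to N$ with $f_1(\ba_1) = f_2(\ba_2)$.

A model $N$ is \emph{existentially closed} if whenever $N_0$ and $\bb$ are small and $(N_0, \bb)$ is compatible with $(N, \ba)$, some embedding of $N_0$ into $N$ sends $\bb$ to $\ba$.
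\end{defin}

Incompatibility persists when the models or the tuples are extended.

\begin{lem}\label{compact-lem}
If $(N_1, \ba_1)$ and $(N_2, \ba_2)$ are incompatible, then there are a small set $w$ of indices and small $N_\ell' \lea N_\ell$ containing $\ba_\ell \rest w$ such that $(N_1', \ba_1 \rest w)$ and $(N_2', \ba_2 \rest w)$ are incompatible.
\end{lem}
\begin{proof}
Suppose not. For each triple $j = (w, N_1', N_2')$ of small objects as in the statement, choose embeddings $f_\ell^j : N_\ell' \to N^j$ witnessing compatibility. The triples are $\kappa$-directed under inclusion, so some $\sigma^+$-complete ultrafilter $U$ contains all the cones. Let $N := \prod_j N^j / U$, and define $f_\ell : N_\ell \to N$ by $f_\ell(a) := [j \mapsto f_\ell^j(a)]_U$. Then $f_1(\ba_1) = f_2(\ba_2)$.

If $N_0 \lea N_\ell$ has size at most $\sigma$, then $N_0 \lea N_\ell'$ for almost all $j$. So $f_\ell \rest N_0$ is an embedding by Fact \ref{los-fact}. As $N_\ell$ is the directed union of such models, $f_\ell$ is an embedding.
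\end{proof}

\begin{lem}\label{ec-lem} \
\begin{enumerate}
\item\label{ec-1} Any two extensions of an existentially closed model can be amalgamated over it.
\item\label{ec-2} If every small subset of $N$ is contained in an existentially closed $Z \lea N$, then $N$ is existentially closed.
\item\label{ec-3} If $N \in \K$ and $X \subseteq N$ has size $\lambda$, then there are $N'$ and an existentially closed $Z \in \K_\lambda$ such that $N \lea N'$, $Z \lea N'$, and $X \subseteq Z$.
\item\label{ec-4} $M$ is existentially closed.
\end{enumerate}
\end{lem}
\begin{proof} \
\begin{enumerate}
\item Let $Z \lea N_1, N_2$ with $Z$ existentially closed, and let $\ba$ enumerate $Z$. For $w$ small, any small $N_1' \lea N_1$ containing $\ba \rest w$ embeds into $Z$, hence into $N_2$, by a map fixing $\ba \rest w$. By Lemma \ref{compact-lem}, $(N_1, \ba)$ and $(N_2, \ba)$ are compatible.

\item This is immediate from the definition.

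\item Call a triple $(N_0, \bb, \ba)$ a \emph{problem over $Z$} if $N_0$ is a small model and $\bb$, $\ba$ are small tuples of the same length from $N_0$ and $Z$ respectively. Up to isomorphism, there are at most $\lambda^{<\kappa} = \lambda$ problems over a model of cardinality $\lambda$.

Go through the problems over $N$ one at a time. Whenever $(N_0, \bb)$ is compatible with the current model at $\ba$, extend that model so that it contains the required image of $N_0$. After repeating this process $\kappa$ times, we reach an existentially closed extension $N'$ of $N$.

Now build an increasing continuous chain $\seq{Z_i : i \le \kappa}$ of submodels $Z_i \lea N'$ of cardinality $\lambda$, with $X \subseteq Z_0$. For each problem $(N_0, \bb, \ba)$ over $Z_i$, do the following. If $(N_0, \bb)$ is compatible with $(N', \ba)$, put into $Z_{i+1}$ the image of an embedding of $N_0$ into $N'$ sending $\bb$ to $\ba$. If not, use Lemma \ref{compact-lem} to ensure that it is already incompatible with $(Z_{i+1}, \ba)$. Then $Z := Z_\kappa$ is as desired.

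\item By (\ref{ec-3}) and universality, there is an increasing continuous chain $\seq{M_i : i \le \kappa}$ of copies of $M$ with an existentially closed model between $M_i$ and $M_{i+1}$ for each $i < \kappa$. At limit steps, we use that $M$ is superlimit and $\kappa \le \lambda$. By (\ref{ec-2}), $M_\kappa$ is existentially closed. \qedhere
\end{enumerate}
\end{proof}

\begin{defin}
Let $\K^\ast$ be the class of $N \in \K$ such that every subset of $N$ of size at most $\lambda$ is contained in a copy $M' \lea N$ of $M$. We order $\K^\ast$ by $\lea$.
\end{defin}

By Lemma \ref{ec-lem}, every member of $\K^\ast$ is existentially closed.

\begin{lem}\label{cofinal-lem}
$\K^\ast$ is a cofinal subclass of $\K$ with $\LS(\K^\ast) = \lambda$, and it has a monster model.
\end{lem}
\begin{proof}
Let $\seq{N_i : i < \delta}$ be an increasing chain in $\K^\ast$ with $\delta$ regular, and let $X$ be a subset of its union of size at most $\lambda$. If $\delta > \lambda$, then $X$ lies in some $N_i$. Otherwise, choose inductively copies $M_i \lea N_i$ of $M$ containing $(X \cap N_i) \cup \bigcup_{j < i} M_j$. Their union is a copy of $M$ containing $X$. So $\K^\ast$ is closed under unions of chains. The L\"owenheim--Skolem axiom follows by induction on the size of the given set, and the remaining axioms are inherited from $\K$.

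\underline{Claim}: If $N \in \K$, $X \subseteq N$, and $|X| \ge \lambda$, then there are $N' \in \K$ and $Q \in \K^\ast$ such that $N \lea N'$, $Q \lea N'$, $X \subseteq Q$, and $\|Q\| = |X|$.

\underline{Proof of Claim}: We use induction on $\mu := |X|$. If $\mu = \lambda$, take $N'$ and $Z$ as in Lemma \ref{ec-lem}(\ref{ec-3}). Extend $Z$ to a copy of $M$, and amalgamate this copy with $N'$ over $Z$.

If $\mu > \lambda$, write $X = \{a_i : i < \mu\}$. Use the induction hypothesis to build increasing continuous chains $\seq{N_i : \lambda \le i \le \mu}$ in $\K$ and $\seq{Q_i : \lambda \le i \le \mu}$ in $\K^\ast$ such that $N \lea N_i$, $Q_i \lea N_i$, $\|Q_i\| = |i|$, and $\{a_j : j < i\} \subseteq Q_i$. The last pair is as required. $\dagger_{\text{Claim}}$

Taking $X = N$ shows that $\K^\ast$ is cofinal. Amalgamation now follows from Lemma \ref{ec-lem}(\ref{ec-1}), and joint embedding follows by amalgamating over a copy of $M$. Finally, for $N \in \K^\ast$ the complements of the small subsets of $N$ form a $\kappa$-complete filter. The ultrapower of $N$ by a $\sigma^+$-complete extension of this filter is a proper extension of $N$. By cofinality, $\K^\ast$ has no maximal models.
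\end{proof}

From now on we work inside the monster model $\sea$ of $\K^\ast$, and write $\ba \equiv \bb$ if an automorphism of $\sea$ sends $\ba$ to $\bb$. Let $\ba_\ell$ be a tuple from $Q_\ell \lea \sea$, with $Q_\ell \in \K^\ast$. By cofinality, any amalgam in $\K$ can be extended to one in $\K^\ast$. So $\ba_1 \equiv \ba_2$ if and only if $(Q_1, \ba_1)$ and $(Q_2, \ba_2)$ are compatible. Lemma \ref{compact-lem} therefore gives:

\begin{lem}\label{short-lem}
If $\ba_1 \not\equiv \ba_2$, then there are a small set $w$ of indices and a small $N_0 \lea \sea$ such that $(N_0, \ba_1 \rest w)$ and $(N_0, \ba_2 \rest w)$ are incompatible. In particular $\ba_1 \rest w \not\equiv \ba_2 \rest w$, and $\K^\ast$ is tame.
\end{lem}

Let $Q_0 \lea Q$ be in $\K^\ast$. Say that $\gtp(b / Q)$ is \emph{invariant over $Q_0$} if $b \ba \equiv b \ba'$ whenever $\ba$ and $\ba'$ are small tuples from $Q$ with the same Galois type over $Q_0$. By Lemma \ref{short-lem}, the same then holds for tuples of any length. So a type that is invariant over $Q_0$ does not $\mu$-split over $Q_0$, for any $\mu$.

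\begin{lem}\label{lc-lem}
Let $Q \in \K^\ast$ and $p \in \gS(Q)$.
\begin{enumerate}
\item\label{lc-1} If $Q$ is the union of an increasing chain $\seq{Q_i : i < \delta}$ in $\K^\ast$, with $\delta$ limit, then $p$ is invariant over some $Q_i$.
\item\label{lc-2} $p$ is invariant over some copy $Q_0 \lea Q$ of $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $b$ realize $p$. In (\ref{lc-1}) we may assume that $\delta$ is regular. We start with the case $\delta < \kappa$. Suppose that for each $i < \delta$, the small tuples $\ba_i$ and $\ba_i'$ show that $p$ is not invariant over $Q_i$. By Lemma \ref{short-lem} and the regularity of $\kappa$, there is one small $N_0 \lea \sea$ such that $(N_0, b \ba_i)$ and $(N_0, b \ba_i')$ are incompatible for every $i < \delta$.

Since $Q$ is existentially closed, there is an embedding $h : N_0 \to Q$ fixing all the $\ba_i$ and $\ba_i'$. Pick $i$ with $h(b) \in Q_i$, and an automorphism $f$ of $\sea$ that fixes $Q_i$ and sends $\ba_i$ to $\ba_i'$. Then
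$$
(f \circ h)(b \ba_i) = h(b) \ba_i' = h(b \ba_i'),
$$
contradicting the choice of $N_0$.

Now let $\mathcal{D}$ be either the given chain, when $\delta \ge \kappa$, or the set of all copies $Q_0 \lea Q$ of $M$. In both cases, a member of $\mathcal{D}$ and a small subset of $Q$ are always contained in a common member of $\mathcal{D}$. Suppose that $p$ is invariant over no member of $\mathcal{D}$. Then we can choose an increasing $\omega$-chain in $\mathcal{D}$ such that each model contains tuples witnessing the failure of invariance over the previous one. The restriction of $p$ to the union of this chain contradicts the case $\delta = \omega$.
\end{proof}

We can now prove the main result of this section, which we state with all its hypotheses.

\begin{thm}\label{pos-thm}
Let $\K$ be an AEC with $\LS(\K) \le \sigma$, and let $\kappa$ be a regular $\sigma^+$-strongly compact cardinal. If $\K$ has a superlimit in some $\lambda = \lambda^{<\kappa} \ge \kappa$, then $\K$ has a cofinal subclass which is tame, superstable, and has a monster model.
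\end{thm}
\begin{proof}
By Lemmas \ref{cofinal-lem}, \ref{short-lem}, and \ref{lc-lem}(\ref{lc-1}), it remains to show that $\K^\ast$ is stable in a proper class of cardinals. Let $\mu = \mu^{2^\lambda}$ be infinite and let $Q \in \K^\ast_\mu$.

There are at most $\mu^\lambda = \mu$ copies $Q_0 \lea Q$ of $M$. For each of them, choose $X \subseteq Q$ of size at most $2^\lambda$ in which every Galois type over $Q_0$ of a small tuple from $Q$ is realized. Two types over $Q$ that are invariant over $Q_0$ and agree on $X$ must agree on every small tuple from $Q$. By Lemma \ref{short-lem}, they are equal. There are at most $2^{2^\lambda} \le \mu$ types over $X$. By Lemma \ref{lc-lem}(\ref{lc-2}), $|\gS(Q)| \le \mu$.
\end{proof}

\section{Characterizations of strong compactness}

\begin{thm}\label{main}
For any infinite cardinal $\sigma$, the following are equivalent.
\begin{enumerate}
\item\label{m-1} There is a $\sigma^+$-strongly compact cardinal.
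\item\label{m-2} Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in cardinals of arbitrarily large cofinality has a cofinal subclass which is tame, superstable, and has a monster model.
\item\label{m-3} Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in cardinals of arbitrarily large cofinality has superlimits in all high-enough cardinals.
\item\label{m-4} Every AEC $\K$ with $\LS(\K) \le \sigma$ that has superlimits in all singular strong limit cardinals above $\sigma$ has universal models in all high-enough regular cardinals.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (\ref{m-1}), and let $\kappa$ be regular and $\sigma^+$-strongly compact. If $\K$ is as in (\ref{m-2}), then it has a superlimit in some $\lambda$ with $\cf{\lambda} > 2^\kappa$. By Fact \ref{sch-fact}, $\lambda^{<\kappa} = \lambda$. So Theorem \ref{pos-thm} gives (\ref{m-2}).

That (\ref{m-2}) implies (\ref{m-3}) follows by applying Fact \ref{gv-fact} to the cofinal subclass. Since singular strong limit cardinals have arbitrarily large cofinalities, (\ref{m-3}) implies (\ref{m-4}). Finally, if (\ref{m-1}) fails, then $\K^\sigma$ is a counterexample to (\ref{m-4}) by Theorems \ref{no-univ-thm} and \ref{sl-thm}.
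\end{proof}

\begin{cor}\label{main-cor} \
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals if and only if every AEC with superlimits in cardinals of arbitrarily large cofinality has superlimits in all high-enough cardinals.
\item Conjecture \ref{conj} implies that there is a proper class of almost strongly compact cardinals.
\item Assume that $V = L$, or that the singular cardinal hypothesis fails at arbitrarily large cardinals. Then Conjecture \ref{conj} fails for an AEC with joint embedding, no maximal models, and L\"owenheim--Skolem number $\aleph_0$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two parts follow by applying Theorem \ref{main} to every $\sigma$. Under either hypothesis of the third, there is no $\aleph_1$-strongly compact cardinal. In the first case this is because such a cardinal yields a measurable, and in the second it is by Fact \ref{sch-fact}. So $\K^{\aleph_0}$ is a counterexample, by Theorems \ref{no-univ-thm} and \ref{sl-thm}.
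\end{proof}

\end{document}
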